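\documentclass{amsart}

\title[Superhuge and uplifting cardinals have Laver functions]{Superhuge and uplifting cardinals always have Laver functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem*{corollaries*}{Corollaries}

\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}
\newcommand{\str}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Every superhuge cardinal has a superhuge Laver function, and every super-almost-huge cardinal has a super-almost-huge Laver function. This settles a problem left open by Corazza. Both results are instances of one $\ZFC$ theorem, which covers every locally verifiable large cardinal notion given by arbitrarily tall elementary extensions $V_\kappa\prec V_\theta$. Every uplifting cardinal also has a Laver function, which removes the hypothesis $V=\HOD$ from a theorem of Hamkins and Johnstone. The proofs use the stretchable sets that Hamkins introduced for the \Vopenka\ principle, and they extend his conservativity theorem to the level of hugeness.
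\end{abstract}

\maketitle

\noindent
A \emph{Laver function} for a large cardinal $\kappa$ is a partial function $\ell$ from $\kappa$ to $V_\kappa$ that anticipates every set: for each $x$, there are arbitrarily strong embeddings $j$ of the relevant kind, with critical point $\kappa$, for which $j(\ell)(\kappa)=x$. Laver~\cite{Lav78} proved that every supercompact cardinal has such a function, and Gitik and Shelah~\cite{GS89} proved the same for strong cardinals.

A cardinal $\kappa$ is \emph{superhuge}~\cite{BDT84} if for arbitrarily large $\theta$ there is an elementary embedding $j:V\to M$ with critical point $\kappa$, target $j(\kappa)=\theta$ and $M^\theta\of M$. It is \emph{super-almost-huge} if the same holds with $M^{<\theta}\of M$. In these cases a Laver function must anticipate each set with arbitrarily large targets. Corazza~\cite{Cor99,Cor00} studied which large cardinals generate their own Laver functions. He proved that extendible cardinals do. For the super-almost-huge and superhuge cardinals, however, he obtained Laver functions only from stronger hypotheses, and he described conditions under which the canonical construction fails in the former case. He left open whether these two notions suffice by themselves.

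Later work has treated one notion at a time. Laver functions are known to exist for the ultrahuge, $C^{(n)}$-extendible and $C^{(n)}$-globally superstrong cardinals~\cite{Tsa16,Tsa18,CT19}. For the super-high-jump cardinals Perlmutter~\cite[\S9]{Per15} again used a stronger hypothesis, and for the uplifting cardinals Hamkins and Johnstone~\cite{HJ14} obtained a full Laver function assuming $V=\HOD$. We show that none of the extra hypotheses is needed.

\begin{maintheorems*}\
\begin{enumerate}
\item Let $\E$ be a $\Sigma_2$-definable class of extension maps, in the sense of section~\ref{Section.Maps}. If $\kappa$ is the critical point of maps in $\E$ with arbitrarily large targets, then $\kappa$ has a Laver function for $\E$.
\item Every uplifting cardinal has an uplifting Laver function.
\end{enumerate}
\end{maintheorems*}

\noindent
These are corollaries~\ref{Corollary.General} and~\ref{Corollary.Uplifting} below. Each is obtained from a version of the \emph{stretchable} sets of Hamkins~\cite{Ham16}. Theorem~\ref{Theorem.Counterexample} shows that the first statement becomes false if extension maps are replaced by supercompactness embeddings.

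\goodbreak
\begin{corollaries*}\
\begin{enumerate}
\item Every superhuge, super-almost-huge, super-$n$-huge, $C^{(n)}$-superhuge or super-high-jump cardinal has a Laver function of the corresponding kind.
\item G\"odel--Bernays set theory with global choice, $\GBC$, together with the principle that every class $A$ has an $A$-superhuge cardinal, is conservative over $\ZFC$ together with the same assertion for definable classes.
\end{enumerate}
\end{corollaries*}

\noindent
The first is corollary~\ref{Corollary.Superhuge}, and the second is a case of corollary~\ref{Corollary.Conservative}.

\section{Extension maps and stretchable sequences}\label{Section.Maps}

We work in $\ZFC$, with classes definable from parameters. The arguments of the first two sections apply equally to arbitrary classes in $\GBC$.

The value $j(\ell)(\kappa)$ depends only on how $j$ acts on subsets of $V_\kappa$, so let us isolate that action. An \emph{extension map} with \emph{critical point} $\kappa$ and \emph{target} $\theta$, where $\kappa$ is inaccessible and $\theta>\kappa$, is a function $e:V_{\kappa+1}\to V_{\theta+1}$ such that
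$$\str{V_\kappa,\in,B_1,\ldots,B_n}\prec\str{V_\theta,\in,e(B_1),\ldots,e(B_n)}$$
for all finitely many $B_1,\ldots,B_n\of V_\kappa$. Since $V_\kappa\prec V_\theta$, the target is a $\beth$-fixed point and $V_\theta\models\ZFC$.

A class $\E$ of extension maps is \emph{local} if it is defined by a $\Sigma_2$ formula $\varphi$ with at most natural-number parameters. This holds whenever membership in $\E$ is witnessed by a statement being true in some $V_\alpha$. We fix such a $\varphi$ for each local class, and say that $e$ is \emph{certified in $V_\theta$} if $e\in V_\theta$ and $V_\theta\models\varphi(e)$. For $\beth$-fixed points $\theta$ we have $V_\theta\prec_{\Sigma_1}V$, and therefore:
\begin{enumerate}
\item[(a)] Anything certified in such a $V_\theta$ belongs to $\E$.
\item[(b)] Each member of $\E$ is certified in $V_\theta$ for all sufficiently large such $\theta$.
\end{enumerate}

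An extension map \emph{respects} a class $A$ if $e(A\cap V_\kappa)=A\cap V_\theta$. A cardinal $\kappa$ is \emph{$(\E,A)$-large} if it is the critical point of maps in $\E$ that respect $A$ and have arbitrarily large targets. When $A$ is empty we say that $\kappa$ is \emph{$\E$-large}.

Here are the examples we need. An embedding $j:V\to M$ with critical point $\kappa$ is \emph{$n$-huge}, for $n\geq1$, if $M$ is closed under sequences of length $j^n(\kappa)$. The cardinal $\kappa$ is \emph{super-$n$-huge} if there are such embeddings with $j(\kappa)$ arbitrarily large. The \emph{clearance} of $j$ is $\theta=\sup\{j(f)(\kappa)\mid f:\kappa\to\kappa\}$, and $j$ is \emph{high-jump} if $M^\theta\of M$. The cardinal $\kappa$ is \emph{super-high-jump} if there are such embeddings of arbitrarily large clearance~\cite{Per15}.

\begin{lemma}\label{Lemma.Examples}
For each of the properties super-$n$-huge, super-almost-huge and super-high-jump, there is a local class $\E$ whose $\E$-large cardinals are exactly those with the property. Every $e\in\E$ has the form $e(B)=j(B)\cap V_\theta$ for an embedding $j$ of the relevant kind, where $\theta$ is $j(\kappa)$ in the first two cases and the clearance in the third.
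\end{lemma}

\begin{proof}
An $n$-huge embedding can be replaced by the ultrapower by a normal ultrafilter on $P(j^n(\kappa))$, with the same target. An almost-huge embedding with target $\theta$ can be replaced by the direct limit of the ultrapowers by a coherent sequence of normal fine measures on $P_\kappa\gamma$ for $\kappa\leq\gamma<\theta$, again with the same target. The ultrafilters and sequences that give such embeddings are characterized by conditions that can be checked in a rank initial segment of the universe~\cite[theorems 24.8 and 24.11]{Kan03}. The restriction $j\restrict V_{\kappa+1}$ can be computed there too. In both cases $V_{j(\kappa)}\of M$, so this restriction is an extension map with target $j(\kappa)$. Let $\E$ consist of these restrictions.

A high-jump embedding with clearance $\theta$ has $\theta<j(\kappa)$, and it factors through the ultrapower by the derived normal fine measure on $P_\kappa\theta$; see~\cite{Per15}. The factor map fixes the ordinals up to $\theta$, so the ultrapower also has clearance $\theta$. Let $\E$ consist of the maps $e(B)=j(B)\cap V_\theta$ arising from such ultrapowers. This is again a local condition, and it remains to see that $e$ is an extension map.

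Given $B_1,\ldots,B_n$, let $C$ be the club of $\delta<\kappa$ for which $V_\delta$ is an elementary substructure of $\str{V_\kappa,\in,B_1,\ldots,B_n}$. Then $\kappa\in j(C)$. Every $f:\kappa\to\kappa$ lies pointwise strictly below a function with values in $C$, so $j(C)$ is unbounded in $\theta$. The structures $\str{V_\beta^M,\in,j(B_1)\cap V_\beta,\ldots,j(B_n)\cap V_\beta}$, for $\beta\in j(C)\cap[\kappa,\theta)$, form an elementary chain beginning with the given structure. Its union has universe $V_\theta^M$. Finally, $V_\theta^M=V_\theta$, because $\theta$ is a $\beth$-fixed point in $M$ and $M^\theta\of M$.
\end{proof}

Hamkins~\cite{Ham16} calls a subset of an extendible cardinal stretchable when extendibility embeddings can send it to any prescribed continuation. We adapt his definition as follows. A binary sequence $g\in 2^\kappa$ is \emph{$(\E,A)$-stretchable} if every binary sequence $h$ extending $g$, of any ordinal length, is an initial segment of $e(g)$ for some $e\in\E$ that has critical point $\kappa$ and respects $A$. The target of $e$ is then at least the length of $h$. Thus the demand for large targets is absorbed into the object being anticipated, and this is why it helps to construct a stretchable sequence first and a Laver function afterwards.

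To pass from one to the other we use a coding. A \emph{code} for a set $x$ is a binary sequence consisting of $\mu$ ones, for an infinite cardinal $\mu$, then a zero, and then a sequence $t\in2^\mu$. We require that $t$ represent, by G\"odel pairing, a well-founded relation on $\mu$ whose Mostowski collapse sends $0$ to $x$. Every set has a code, and no code is a proper initial segment of another. For $g\in2^\kappa$ with $\kappa$ inaccessible, define a partial function $\ell_g$ by recursion. Set $\ell_g(\delta)=x$ when the earlier values of $\ell_g$ all lie in $V_\delta$ and $(g\restrict\delta)\cat c$ is a proper initial segment of $g$ for some code $c$ of $x$. This function is definable in $\str{V_\kappa,\in,g}$.

\begin{lemma}\label{Lemma.Decoding}
Suppose that $\str{V_\kappa,\in,g}\prec\str{V_\theta,\in,g^*}$, and let $\ell^*$ be defined in the larger structure as $\ell_g$ is in the smaller. If $c$ is a code for $x$ and $g\cat c$ is a proper initial segment of $g^*$, then $\ell^*(\kappa)=x$.
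\end{lemma}

\begin{proof}
By elementarity $g^*\restrict\kappa=g$ and $\ell^*\restrict\kappa=\ell_g$, so the values of $\ell^*$ before $\kappa$ lie in $V_\kappa$. The code $c$ belongs to $V_\theta$, which satisfies $\ZFC$ and so decodes it correctly.
\end{proof}

\section{Laver functions for the superhuge cardinals}

Laver's argument reaches its contradiction by finding a sufficient piece of an embedding inside the embedding's own target structure. Hamkins's construction of a stretchable set ends in the same way. This step is unavailable for hugeness. A huge embedding with target $\theta$ is not witnessed in $V_\theta$, and $V_\theta$ may see only boundedly many targets for $\kappa$.

We keep their recursion and change the verification. Each embedding will anticipate something that the embeddings visible below its target have missed, and a long enough sequence of embeddings then exhausts the possibilities. The use of a long sequence of targets has a precedent in the ordinal-anticipating functions of~\cite{HJ14}.

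\begin{theorem}\label{Theorem.Stretchable}
Suppose that $\E$ is a local class of extension maps and $\kappa$ is $(\E,A)$-large. Then every $s\in2^{<\kappa}$ extends to an $(\E,A)$-stretchable sequence $g\in2^\kappa$.
\end{theorem}

\begin{proof}
Fix a well-ordering $\lhd$ of $V_\kappa$. Working in the structure
$$\mathfrak A=\str{V_\kappa,\in,A\cap V_\kappa,\lhd},$$
we define an increasing chain of binary sequences $g_\xi$ for $\xi<\kappa$. Begin with $g_0=s$, and take unions at limits. Suppose that $g_\xi$ has length $\delta$. Call a proper extension $h\in 2^{<\kappa}$ of $g_\xi$ \emph{missed} if there is no map $d$ such that
\begin{itemize}
\item $d$ is certified in $V_\kappa$,
\item $d$ has critical point $\delta$ and respects $A$, and
\item $h$ is an initial segment of $d(g_\xi)$.
\end{itemize}
If some extension is missed, let $g_{\xi+1}$ be the $\lhd$-least of the shortest missed extensions. Otherwise let $g_{\xi+1}=g_\xi\cat0$. Since $\kappa$ is regular, each $g_\xi$ has length less than $\kappa$, and their union $g$ has length $\kappa$. The recursion is first-order definable in $\mathfrak A$ from $s$.

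For the rest of the proof, call a map \emph{suitable} if it belongs to $\E$, has critical point $\kappa$ and respects $A$. For a $\beth$-fixed point $\theta>\kappa$, say that $h$ is \emph{settled below $\theta$} if $h$ is an initial segment of $d(g)$ for some suitable $d$ certified in $V_\theta$. We claim the following.
\begin{enumerate}
\item[$(*)$] Suppose that $e$ is suitable with target $\theta$, and that some proper extension of $g$ of length $\lambda<\theta$ is not settled below $\theta$. Then $e(g)$ has an initial segment of length at most $\lambda$ that is not settled below $\theta$.
\end{enumerate}

To see this, note that $\str{\mathfrak A,g}$ is an elementary substructure of
$$\str{V_\theta,\in,A\cap V_\theta,e(\lhd),e(g)}.$$
The same recursion, carried out in the larger structure, produces a chain $\str{g^*_\xi\mid\xi<\theta}$ with union $e(g)$. By elementarity $g^*_\xi=g_\xi$ for $\xi<\kappa$, and so $g^*_\kappa=g$. At stage $\kappa$ the recursion considers the maps certified in $V_\theta$ that have critical point $\kappa$ and respect $A$. These belong to $\E$ by (a). Hence the extensions missed at this stage are exactly the proper extensions of $g$ in $2^{<\theta}$ that are not settled below $\theta$. One of these has length $\lambda$. So $g^*_{\kappa+1}$ is one of them of length at most $\lambda$, and it is an initial segment of $e(g)$. This proves $(*)$.

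Now suppose that $g$ is not stretchable. Then some proper extension $h$ of $g$, of length $\lambda$ say, is not an initial segment of $e(g)$ for any suitable $e$. In particular $h$ is not settled below any $\theta$. Let $\nu=(2^{|\lambda|})^+$. Define an increasing sequence $\str{\theta_\alpha\mid\alpha<\nu}$ of targets of suitable maps, all above $\lambda$, as follows. Let $\theta_\alpha$ be the least such target for which every suitable map with target $\theta_\beta$, for $\beta<\alpha$, is certified in $V_{\theta_\alpha}$. It exists by (b) and replacement, since those earlier maps form a set and the targets are unbounded.

Choose a suitable $e_\alpha$ with target $\theta_\alpha$. By $(*)$, choose an initial segment $h_\alpha$ of $e_\alpha(g)$, of length at most $\lambda$, that is not settled below $\theta_\alpha$. If $\beta<\alpha$, then $e_\beta$ shows that $h_\beta$ is settled below $\theta_\alpha$, and so $h_\beta\neq h_\alpha$. We have found $\nu$ distinct binary sequences of length at most $\lambda$. But there are only $2^{|\lambda|}$ such sequences, a contradiction.
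\end{proof}

\begin{corollary}\label{Corollary.General}
Suppose that $\E$ is local and $\kappa$ is $(\E,A)$-large. Then there is a partial function $\ell$ from $\kappa$ to $V_\kappa$ such that, for every set $x$ and ordinal $\lambda$, some $e\in\E$ with critical point $\kappa$ and target above $\lambda$ respects $A$ and has $e(\ell)(\kappa)=x$.
\end{corollary}

\begin{proof}
Let $g$ be $(\E,A)$-stretchable and let $\ell=\ell_g$. Given $x$ and $\lambda$, take a code $c$ for $x$ and a proper extension $h$ of $g\cat c$ of length above $\lambda$. Choose $e\in\E$, with critical point $\kappa$ and respecting $A$, such that $h$ is an initial segment of $e(g)$. Its target $\theta$ is above $\lambda$. Since $\str{V_\kappa,\in,g,\ell}\prec\str{V_\theta,\in,e(g),e(\ell)}$, the function $e(\ell)$ is the one defined from $e(g)$. So $e(\ell)(\kappa)=x$ by lemma~\ref{Lemma.Decoding}.
\end{proof}

Following Bagaria~\cite{Bag12}, let $C^{(n)}$ be the club class of $\theta$ with $V_\theta\prec_{\Sigma_n}V$, where $n\geq1$. A cardinal is \emph{$C^{(n)}$-superhuge} if it is huge with arbitrarily large targets in $C^{(n)}$.

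\begin{corollary}\label{Corollary.Superhuge}
Every superhuge cardinal has a superhuge Laver function. Likewise, every super-almost-huge, super-$n$-huge, $C^{(n)}$-superhuge or super-high-jump cardinal has a Laver function of the corresponding kind.
\end{corollary}

\begin{proof}
For all but the $C^{(n)}$ case, apply corollary~\ref{Corollary.General} with $A$ empty to the classes of lemma~\ref{Lemma.Examples}. Since $e(\ell)\of j(\ell)$, the equation $e(\ell)(\kappa)=x$ gives $j(\ell)(\kappa)=x$.

For the remaining case, use the class for hugeness and $A=C^{(n)}$. If $e$ has target $\theta\in C^{(n)}$, then $\kappa\in C^{(n)}$ also. Both $V_\kappa$ and $V_\theta$ then compute $C^{(n)}$ correctly, so $e$ respects $A$. Thus $\kappa$ is $(\E,A)$-large. Conversely, suppose that $e$ respects $A$ and that its target $\theta$ exceeds some element of $A$ above $\kappa$. By elementarity $A$ is unbounded in $\kappa$, and hence in $\theta$, so $\theta\in C^{(n)}$. The maps supplied by corollary~\ref{Corollary.General} for large $\lambda$ therefore have their targets in $C^{(n)}$.
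\end{proof}

The same reasoning applies, for instance, when $\kappa$ is the critical point of embeddings $j:V_\eta\to V_\eta$ with $j(\kappa)$ arbitrarily large, since their restrictions to $V_{\kappa+1}$ form a local class. Because the proof is a counting argument, it also gives information when there is only a set of targets.

\begin{corollary}
Every huge cardinal $\kappa$ has a function $\ell$ with the following property. If $\lambda\geq\kappa$ is a cardinal and $\kappa$ is huge with at least $(2^\lambda)^+$ targets above $\lambda$, then every $x\in H_{\lambda^+}$ equals $j(\ell)(\kappa)$ for some huge embedding $j$ with critical point $\kappa$.
\end{corollary}

\begin{proof}
The construction of $g$ and the proof of $(*)$ did not use the unboundedness of the targets. Carry them out for the class of huge maps, with $A$ empty, and let $\ell=\ell_g$. A huge map with target $\theta$ is verified in $V_{\theta+\omega}$, so with the natural choice of $\varphi$ it is certified below every larger target. A set $x\in H_{\lambda^+}$ has a code $c$ for which $h=g\cat c\cat0$ has length less than $\lambda^+$. The counting argument, applied to the first $(2^\lambda)^+$ targets above $\lambda$, shows that $h$ is an initial segment of some $e(g)$. Now apply lemma~\ref{Lemma.Decoding}.
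\end{proof}

\section{A local class of embeddings with no Laver function}

One might hope to extend corollary~\ref{Corollary.General} to every $\Sigma_2$-definable class of arbitrarily strong embeddings, dropping the requirement that $V_\kappa$ be extended to a true $V_\theta$. Corazza~\cite{Cor99} showed that it is consistent for one of his \emph{regular} classes of embeddings to have no Laver function. The next theorem gives a counterexample to the proposed extension outright, at every supercompact cardinal.

\begin{theorem}\label{Theorem.Counterexample}
There is a class $\mathcal U$ of normal fine measures, $\Sigma_2$-definable without parameters, such that the following hold for every supercompact cardinal $\kappa$.
\begin{enumerate}
\item The class $\mathcal U$ contains a measure on $P_\kappa\lambda$ for every cardinal $\lambda>2^\kappa$.
\item There is an ordinal $\alpha$ such that, for all sufficiently large $\lambda$, no $U\in\mathcal U$ on $P_\kappa\lambda$ has $j_U(\ell)(\kappa)=\alpha$ for any partial function $\ell$ from $\kappa$ to $V_\kappa$.
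\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be a normal fine measure on $P_\kappa\lambda$, where $\lambda>2^\kappa$ is a cardinal. Let $m(U)$ be the least ordinal not of the form $j_U(f)(\kappa)$ with $f:\kappa\to\kappa$. There are only $2^\kappa$ such functions, so $m(U)<(2^\kappa)^+\leq\lambda$. Let $m_\kappa(\lambda)$ be the least value of $m(U)$ among the normal fine measures on $P_\kappa\lambda$, and put $U$ into $\mathcal U$ when it attains this value. This can be checked in $V_{\lambda+\omega}$, so $\mathcal U$ is $\Sigma_2$-definable, and statement (1) is clear.

Suppose that $\lambda<\lambda'$ and that $U$ is the projection to $P_\kappa\lambda$ of a normal fine measure $U'$ on $P_\kappa\lambda'$. The factor map $k$, with $k\circ j_U=j_{U'}$, fixes every ordinal below $\lambda$. Since $j_{U'}(f)(\kappa)=k(j_U(f)(\kappa))$, the two embeddings represent the same ordinals below $\lambda$ in this form. Hence $m(U)=m(U')$, and it follows that $m_\kappa(\lambda)\leq m_\kappa(\lambda')$.

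So the function $m_\kappa$ is nondecreasing and bounded by $(2^\kappa)^+$, and it is eventually constant, with value $\alpha$ say. If $j_U(\ell)(\kappa)=\alpha$, then $j_U(f)(\kappa)=\alpha$, where $f(\delta)$ is $\ell(\delta)$ when this is an ordinal and is $0$ otherwise. That is impossible when $m(U)=\alpha$, which proves statement (2).
\end{proof}

\section{Laver functions for the uplifting cardinals}\label{Section.Uplifting}

An inaccessible cardinal $\kappa$ is \emph{uplifting} if $V_\kappa\prec V_\gamma$ for arbitrarily large inaccessible $\gamma$. A partial function $\ell$ from $\kappa$ to $V_\kappa$ is an \emph{uplifting Laver function} if for every set $x$ there are arbitrarily large inaccessible $\gamma$ with an extension $\str{V_\kappa,\in,\ell}\prec\str{V_\gamma,\in,\ell^*}$ in which $\ell^*(\kappa)=x$. Both notions are due to Hamkins and Johnstone~\cite{HJ14}, who constructed a function anticipating every element of $\HOD$.

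Theorem~\ref{Theorem.Stretchable} does not apply here, because an uplifting cardinal comes with no way to extend predicates such as $\lhd$. Some well-ordering must nevertheless be extended. By elementarity the range of a Laver function is all of $V_\kappa$, so the function yields a well-ordering of $V_\kappa$. We obtain one from the other ingredient of~\cite{Ham16}, a generic Cohen class. Over an inaccessible rank, such classes already exist in $V$.

Let us recall the forcing, which is the one used to add global choice~\cite{Fel71}. Conditions are binary sequences of ordinal length, ordered by extension. The forcing language has $\in$, equality, a predicate $\dot G$ and set parameters. Define:
\begin{itemize}
\item $s\forces a\in b$ if $a\in b$, and $s\forces a=b$ if $a=b$;
\item $s\forces\dot G(a)$ if $a\in s$, viewing $s$ as a set of pairs;
\item $s\forces\psi\wedge\chi$ if $s\forces\psi$ and $s\forces\chi$;
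\item $s\forces\neg\psi$ if no extension of $s$ forces $\psi$;
\item $s\forces\exists x\,\psi(x)$ if $s\forces\psi(a)$ for some $a$.
\end{itemize}
For each formula this relation is first-order definable in the language of set theory, and it persists under extension of conditions.

For inaccessible $\gamma$, interpret the definition in $V_\gamma$. Call $g\in2^\gamma$ \emph{$V_\gamma$-generic} if every dense subset of $2^{<\gamma}$ definable with parameters in $\str{V_\gamma,\in}$ contains an initial segment of $g$. For such $g$, a statement holds in $\str{V_\gamma,\in,g}$ exactly when some $g\restrict\alpha$, with $\alpha<\gamma$, forces it over $V_\gamma$. This follows by induction on formulas. For negation, use the density of the conditions that force either $\psi$ or $\neg\psi$.

Every $s\in2^{<\gamma}$ extends to a $V_\gamma$-generic sequence. Indeed, there are only $\gamma$ definable dense sets, and by the regularity of $\gamma$ we may meet them one at a time, taking unions at limits.

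\begin{theorem}\label{Theorem.Generic}
Suppose that $\kappa<\gamma$ are inaccessible, $V_\kappa\prec V_\gamma$, and $g\in2^\kappa$ is $V_\kappa$-generic. Then every $h\in2^{<\gamma}$ extending $g$ is an initial segment of some $g^*\in2^\gamma$ for which
$$\str{V_\kappa,\in,g}\prec\str{V_\gamma,\in,g^*}.$$
\end{theorem}

\begin{proof}
Let $g^*$ be any $V_\gamma$-generic sequence extending $h$. Suppose that $\psi(\vec a)$ holds in $\str{V_\kappa,\in,g}$. Then some $g\restrict\alpha$, with $\alpha<\kappa$, forces $\psi(\vec a)$ over $V_\kappa$. This is a first-order assertion about $g\restrict\alpha$ and $\vec a$, which lie in $V_\kappa$, so it is also true in $V_\gamma$. Since $g\restrict\alpha$ is an initial segment of $g^*$, the statement $\psi(\vec a)$ holds in $\str{V_\gamma,\in,g^*}$. As this applies to every formula, including negations, the extension is elementary.
\end{proof}

\begin{corollary}\label{Corollary.Uplifting}
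Every uplifting cardinal $\kappa$ has an uplifting Laver function. Indeed, there is a single function that anticipates each set $x$ at every inaccessible $\gamma>\kappa$ with $V_\kappa\prec V_\gamma$ and $x\in V_\gamma$.
\end{corollary}

\begin{proof}
Let $g$ be $V_\kappa$-generic and let $\ell=\ell_g$. Given such $x$ and $\gamma$, take a code $c\in V_\gamma$ for $x$, and apply theorem~\ref{Theorem.Generic} to $h=g\cat c$. Let $\ell^*$ be defined from the resulting $g^*$. Since $\ell$ and $\ell^*$ have the same definition, $\str{V_\kappa,\in,\ell}\prec\str{V_\gamma,\in,\ell^*}$. By lemma~\ref{Lemma.Decoding}, $\ell^*(\kappa)=x$.
\end{proof}

\section{Conservativity at the level of hugeness}

Hamkins~\cite{Ham16} used stretchable sets to show that the \Vopenka\ principle is conservative over its first-order scheme. With theorem~\ref{Theorem.Stretchable} in hand, his density argument works for every local class $\E$. The \emph{$\E$-principle} is the second-order assertion that for every class $A$ there is an $(\E,A)$-large cardinal. The \emph{$\E$-scheme} asserts this of each class definable from set parameters. When $\E$ is the class of huge maps, we call an $(\E,A)$-large cardinal \emph{$A$-superhuge}.

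\begin{theorem}\label{Theorem.Expansion}
Let $\E$ be a local class of extension maps. Every countable model of $\ZFC$ and the $\E$-scheme has an expansion, with the same sets, to a model of $\GBC$ and the $\E$-principle.
\end{theorem}

\begin{proof}
Call the model $V$. Let $G$ be generic for the forcing of section~\ref{Section.Uplifting}, interpreted in $V$, so that $G$ meets every definable dense class. The classes definable in $\str{V,\in,G}$ form a model of $\GBC$ with the same sets; see~\cite{Fel71,Ham16}. In particular, the class $\E$ is unchanged.

Fix a class $B=\{a\mid\psi(a,z)\}$ of this model, where $\psi$ may mention $G$. The class
$$A=\{\str{0,s,a}\mid s\forces\psi(a,z)\}\cup\{\str{1,s,a}\mid s\forces\neg\psi(a,z)\}$$
is definable in $V$. There are unboundedly many $(\E,A)$-large cardinals. To get one above $\beta$, apply the scheme to $(\{0\}\times A)\cup\{\str{1,\beta}\}$. A map respecting this class also respects $A$, and if its target is above $\beta$, then by elementarity so is its critical point.

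By theorem~\ref{Theorem.Stretchable}, the $(\E,A)$-stretchable conditions therefore form a definable dense class. So $g=G\restrict\kappa$ is $(\E,A)$-stretchable for some $\kappa$. Consider the maps $e\in\E$ that have critical point $\kappa$ and respect $A$. For each $\lambda$, the conditions $e(g)$ arising from such maps with target above $\lambda$ are dense below $g$. By genericity, there are such maps $e$, with arbitrarily large targets $\theta$, for which $e(g)=G\restrict\theta$. For each of them,
\begin{equation}\tag{$\dagger$}
\str{V_\kappa,\in,A\cap V_\kappa,G\restrict\kappa}\prec\str{V_\theta,\in,A\cap V_\theta,G\restrict\theta}.
\end{equation}

Let $\sigma(a)$ assert that $\str{i,G\restrict\alpha,a}\in A$ for some $\alpha$ and some $i<2$. For $a\in V_\kappa$, some initial segment of $G$ decides $\psi(a,z)$. So $\sigma(a)$ holds on the right of $(\dagger)$ when $\theta$ is large enough, and hence it holds on the left. Thus the left structure satisfies $\forall a\,\sigma(a)$, and so does the right structure in every instance of $(\dagger)$.

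It follows that the formula $\exists\alpha\,\str{0,G\restrict\alpha,a}\in A$ defines $B\cap V_\kappa$ on the left and $B\cap V_\theta$ on the right. Since $e$ is an extension map, $e(B\cap V_\kappa)$ is the set defined on the right by this same formula. So each of these maps respects $B$, and $\kappa$ is $(\E,B)$-large.
\end{proof}

\begin{corollary}\label{Corollary.Conservative}
For every local class $\E$ of extension maps, $\GBC$ with the $\E$-principle proves the same first-order sentences as $\ZFC$ with the $\E$-scheme. In particular, this holds for the principle that every class $A$ has an $A$-superhuge cardinal.
\end{corollary}

\begin{proof}
The principle implies each instance of the scheme. Conversely, a sentence not provable from $\ZFC$ and the scheme fails in some countable model of that theory. It still fails in the expansion provided by theorem~\ref{Theorem.Expansion}.
\end{proof}

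\end{document}
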